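\documentclass[a4paper]{amsart}

\usepackage{amssymb, enumitem}
\usepackage{hyperref}

\newcommand{\ca}{$C^*$-algebra}
\DeclareMathOperator{\Prim}{Prim}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}

\numberwithin{equation}{section}

\title[The Global Glimm Property in topological dimension zero]{An elementary proof of the Global Glimm Property in topological dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05; Secondary 46L85}
\keywords{$C^*$-algebras, Global Glimm Property, nowhere scattered, square-zero elements}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ng, Thiel and Vilalta that nowhere scatteredness is equivalent to the Global Glimm Property for \ca{s} of topological dimension zero.
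The proof merges square-zero elements by an explicit formula.
It uses only textbook facts, and no Cuntz semigroups.

The same formula shows that a $\sigma$-unital \ca{} of topological dimension zero contains a full square-zero element as soon as it has no characters.
\end{abstract}

\maketitle

\section{Introduction}

The Global Glimm Problem, which originates in work of Kirchberg and R{\o}rdam \cite{KR02}, is a local-to-global question about square-zero elements.
Every irreducible representation of dimension at least two is nonzero on some square-zero element, and the difficulty is to find one such element that serves many representations at once.
We refer to \cite{Vil25} for a survey.

More precisely, a \ca{} $A$ is \emph{nowhere scattered} if all irreducible representations of its hereditary sub-\ca{s} are infinite-dimensional \cite{TV24}.
It has the \emph{Global Glimm Property} if, given $a\in A_+$ and $\varepsilon>0$, some $r\in\overline{aAa}$ with $r^2=0$ generates a closed ideal of $A$ that contains $(a-\varepsilon)_+$.
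The second property implies the first, and the problem is to reverse this implication.

Positive answers were obtained for algebras whose primitive ideal space is Hausdorff and finite-dimensional \cite{BK04}, for real rank zero \cite{ER06}, and for stable rank one \cite{APRT22}.
This note concerns algebras of \emph{topological dimension zero} \cite{BP09}, that is, those for which the compact open sets form a basis of the primitive ideal space.
All algebras of real rank zero belong to this class.
After partial results in \cite{TV23} and \cite{ER23}, Ng, Thiel and Vilalta settled the problem for the whole class \cite[Theorem~2.3]{NTV26}.
We give a new proof of their theorem:

\begin{thmIntro}[\ref{prp:GGP}]
\label{prp:IntroA}
For \ca{s} of topological dimension zero, nowhere scatteredness is equivalent to the Global Glimm Property.
\end{thmIntro}

The proof in \cite{NTV26} translates both properties into divisibility conditions on the Cuntz semigroup (\cite[Theorem~8.9]{TV24}, \cite[Theorem~3.6]{TV23}).
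It then combines the density of pseudocompact elements \cite[Lemma~7.12]{RT17}, the theory of ideal-filtered semigroups \cite[Lemma~4.17, Proposition~6.2]{TV23}, and a lifting result \cite[Proposition~7.8]{TV24}, relying on the axioms (O5)--(O8).

We need none of these results.
Instead, we use the map
\begin{equation}
\label{eq:Phi}
\Phi(x) := (xx^*-x^*x)_+\; x\; (xx^*-x^*x)_-,
\end{equation}
which turns every element into a square-zero element.
Suppose that $r$ and $s$ have square zero, and that the ideal generated by $r$ has compact primitive ideal space.
For small $t>0$, the single element $\Phi(r+ts)$ then generates the same ideal as $r$ and $s$ together (Lemma~\ref{prp:Merge}).
The reason is that where $r$ is nonzero the term $ts$ is too small to matter, and where $r$ is zero only $ts$ remains.
Theorem~\ref{prp:IntroA} follows by applying this to a finite cover.

Two of the ingredients have clear precedents.
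Placing an element between the positive and negative parts of a self-adjoint element is the classical way to produce square-zero elements, familiar from Glimm's lemma \cite{Gli61} and from the lifting of such elements \cite{AP77}.
That a generator of a compact ideal remains a generator after a small cut-down underlies the use of pseudocompact elements in \cite{RT17}, and is also central to \cite[Lemma~2.2]{NTV26}.
Our contribution is to apply the continuous map \eqref{eq:Phi} to $r+ts$.
This removes the need to construct a complement of the first element and to move the second one into it.

\medskip

The argument never uses the representations of smaller hereditary subalgebras, and so it gives a sharper statement, which also covers algebras with finite-dimensional representations.
For related results in real rank zero, see \cite{PR04,ER06}.

\begin{thmIntro}[\ref{prp:Full}]
A $\sigma$-unital \ca{} of topological dimension zero contains a full square-zero element if and only if it has no characters.
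\end{thmIntro}

\section{The proofs}

Ideals are closed and two-sided, and compact sets need not be closed or Hausdorff.
The \emph{support} of an element $x$ of a \ca{} $A$ is the open set
\[
U(x) := \{ P\in\Prim(A) : x\notin P \}.
\]
Recall that every ideal is the intersection of the primitive ideals containing it, and that the open subsets of $\Prim(A)$ are the sets $\{P : I\not\subseteq P\}$ with $I$ an ideal.
Beyond this, we use functional calculus and three standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item
For $x\in A$, the function $P\mapsto\|x+P\|$ is lower semicontinuous on $\Prim(A)$, and $\{P:\|x+P\|\geq\varepsilon\}$ is compact for every $\varepsilon>0$;
see \cite[3.3.2, 3.3.7]{Dix77}.
\item
If $B\subseteq A$ is a hereditary sub-\ca{}, then $P\mapsto P\cap B$ is a homeomorphism from the open set $\{P\in\Prim(A):B\not\subseteq P\}$ onto $\Prim(B)$;
see \cite[4.1.10]{Ped79}.
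In particular, topological dimension zero passes from $A$ to $B$.
\item
(Kadison transitivity.)
If $\pi$ is an irreducible representation of $A$ on $H$, then a bounded operator $T$ on $H$ agrees on any given finite-dimensional subspace with $\pi(b)$ for some $b\in A$, and $b$ can be chosen self-adjoint if $T$ is;
see \cite[Theorem~5.2.2]{Mur90}.
\end{enumerate}

We begin with the properties of the map $\Phi$ defined in \eqref{eq:Phi}.

\begin{lma}
\label{prp:Phi}
Let $A$ be a \ca{}.
Then $\Phi\colon A\to A$ is continuous, and $\Phi(x)^2=0$ for every $x\in A$.
If $P$ is an ideal with $x^2\in P$, then
\[
\|\Phi(x)+P\| = \|x+P\|^5.
\]
\end{lma}
\begin{proof}
The positive and negative parts of a self-adjoint element depend continuously on it and have product zero.
This gives the first two claims.

Since $\Phi$ commutes with quotient maps, it suffices to prove the last claim for $P=0$.
If $x^2=0$, then $xx^*$ and $x^*x$ are orthogonal, so they are the positive and negative parts of $xx^*-x^*x$.
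Hence $\Phi(x)=x(x^*x)^2$, and $\|\Phi(x)\|^2=\|(x^*x)^5\|=\|x\|^{10}$.
\end{proof}

The next lemma is the main step.

\begin{lma}
\label{prp:Merge}
Let $r$ and $s$ be square-zero elements in a \ca{}, and assume that $U(r)$ is compact.
Then, for all sufficiently small $t>0$, the square-zero element $\Phi(r+ts)$ has support $U(r)\cup U(s)$.
\end{lma}
\begin{proof}
By (F1) and compactness, there is $\delta>0$ such that $\|r+P\|\geq\delta$ for all $P\in U(r)$.
Let $t>0$ be so small that
\[
\|\Phi(r+ts)-\Phi(r)\| < \delta^5,
\]
and let $P$ be a primitive ideal.

If $r\notin P$, then $\|\Phi(r)+P\|\geq\delta^5$ by Lemma~\ref{prp:Phi}, and therefore $\Phi(r+ts)\notin P$.

If $r\in P$, then $r+ts$ agrees with the square-zero element $ts$ modulo $P$, and Lemma~\ref{prp:Phi} gives $\|\Phi(r+ts)+P\|=t^5\|s+P\|^5$.
So in this case $\Phi(r+ts)\notin P$ if and only if $s\notin P$.
\end{proof}

Topological dimension zero provides square-zero elements with compact support.

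\begin{lma}
\label{prp:Local}
Let $A$ be a \ca{} of topological dimension zero, and let $\pi$ be an irreducible representation of $A$ of dimension at least two.
Then there is a square-zero element $r\in A$ whose support is compact and contains $\ker\pi$.
\end{lma}
\begin{proof}
Fix orthonormal vectors $\xi$ and $\eta$.
By (F3), there are $h=h^*$ and $b$ in $A$ with
\[
\pi(h)\xi=\xi, \qquad \pi(h)\eta=-\eta, \qquad \pi(b)\eta=\xi.
\]
Then $s:=h_+bh_-$ satisfies $s^2=0$ and $\pi(s)\eta=\xi$.
Choose a compact open set $W$ with $\ker\pi\in W\subseteq U(s)$, and let $I$ be the ideal with $W=\{P:I\not\subseteq P\}$.

The open sets $U(sus^*)$, for $u\in I_+$, are contained in $W$.
They increase with $u$, and so form an upward directed family.
They also cover $W$.
Indeed, an irreducible representation with kernel in $W$ is nonzero on $s$ and nondegenerate on $I$, and is therefore nonzero on $su^{1/2}$ for some $u\in I_+$.
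By compactness, we obtain $u\in I_+$ with $U(sus^*)=W$.

Set $r:=sus^*s$.
Then $r^2=0$, because $s^2=0$.
Since $r\in I$ and $rus^*=(sus^*)^2$, we have $U(r)=W$.
\end{proof}

\begin{thm}[Ng--Thiel--Vilalta]
\label{prp:GGP}
A \ca{} $A$ of topological dimension zero is nowhere scattered if and only if it has the Global Glimm Property.
\end{thm}
\begin{proof}
Assume that $A$ is nowhere scattered, and let $a\in A_+$ and $\varepsilon>0$.
We work in $B:=\overline{aAa}$, which contains $a$, has no characters, and has topological dimension zero by (F2).
The set
\[
K := \{ P\in\Prim(B) : \|a+P\|\geq\varepsilon \}
\]
is compact by (F1).
By Lemma~\ref{prp:Local}, there are finitely many square-zero elements in $B$ whose supports are compact and cover $K$.
Merging them one at a time by Lemma~\ref{prp:Merge}, we obtain a square-zero element $r\in B$ with $K\subseteq U(r)$.
(If $K$ is empty, take $r=0$.)
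Every primitive ideal of $B$ that contains $r$ lies outside $K$, and hence contains $(a-\varepsilon)_+$.
Thus $(a-\varepsilon)_+$ belongs to the ideal generated by $r$ in $B$, and so to the ideal generated by $r$ in $A$.

\medskip

The converse is well known and needs no assumption on $\Prim(A)$; we include the argument.
Suppose that a hereditary sub-\ca{} $B\subseteq A$ has an irreducible, hence surjective, representation $\pi\colon B\to M_n(\mathbb{C})$.
By (F2), we have $\ker\pi=P\cap B$ for some $P\in\Prim(A)$.
Choose $a\in B_+$ such that $\pi(a)$ is a rank-one projection.
Then $\pi$ maps $\overline{aAa}=\overline{aBa}$ into $\mathbb{C}\pi(a)$, so every square-zero element of $\overline{aAa}$ lies in $P$.
Since $(a-\tfrac12)_+\notin P$, the Global Glimm Property fails.
\end{proof}

This completes the proof of Theorem~\ref{prp:IntroA}.
To obtain full elements, we merge countably many square-zero elements at once.

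\begin{thm}
\label{prp:Full}
Let $A$ be a $\sigma$-unital \ca{} of topological dimension zero.
Then $A$ contains a full square-zero element if and only if $A$ has no characters.
\end{thm}
\begin{proof}
Characters vanish on square-zero elements, so the condition is necessary.

Assume that $A$ has no characters, and let $a\in A$ be strictly positive.
Then $\Prim(A)$ is the union of the compact sets $\{P:\|a+P\|\geq 1/k\}$, for $k\geq 1$.
Hence Lemma~\ref{prp:Local} gives square-zero contractions $r_1,r_2,\ldots$ whose supports are compact and cover $\Prim(A)$.
As in the proof of Lemma~\ref{prp:Merge}, the function $P\mapsto\|\Phi(r_n)+P\|$ is bounded away from zero on $U(r_n)$.
By continuity of $\Phi$, there is $\gamma_n\in(0,1)$ such that $U(r_n)\subseteq U(\Phi(y))$ whenever $\|y-r_n\|\leq\gamma_n$.
Set
\[
t_1:=1, \qquad t_{n+1}:=\tfrac12\gamma_nt_n, \qquad x:=\sum_{n=1}^\infty t_nr_n.
\]

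Given $P\in\Prim(A)$, let $n$ be minimal with $r_n\notin P$, and put $y:=t_n^{-1}\sum_{m\geq n}t_mr_m$.
Then $\|y-r_n\|\leq 2t_{n+1}/t_n=\gamma_n$, so that $\Phi(y)\notin P$.
Modulo $P$, the element $x$ agrees with $t_ny$, and hence $\Phi(x)$ agrees with $\Phi(t_ny)=t_n^5\Phi(y)$.
Thus the square-zero element $\Phi(x)$ lies in no primitive ideal, which means that it is full.
\end{proof}

In particular, one may take $\varepsilon=0$ in the Global Glimm Property.

\begin{cor}
Let $A$ be a nowhere scattered \ca{} of topological dimension zero, and let $a\in A_+$.
Then some square-zero element of $\overline{aAa}$ generates the same ideal as $a$.
\end{cor}
\begin{proof}
The algebra $\overline{aAa}$ is $\sigma$-unital, has no characters, and has topological dimension zero by (F2).
Now apply Theorem~\ref{prp:Full}.
\end{proof}

\begin{rmk}
A standard example shows that neither the compactness assumption in Lemma~\ref{prp:Merge} nor the dimension assumption in Theorem~\ref{prp:Full} can be omitted.
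Let $E$ be a complex vector bundle of rank two over $S^2$ with Chern number one, and let $A$ be its algebra of endomorphisms.
Then $A$ is unital, has no characters, and $\Prim(A)\cong S^2$.
Trivializing $E$ away from each pole, we find square-zero elements $r,s\in A$ with $U(r)\cup U(s)=S^2$.
However, a square-zero element $w$ with $U(w)=S^2$ would induce an isomorphism of line bundles $E/\ker w\to\ker w$, which would force the Chern number of $E$ to be even.
\end{rmk}

\begin{thebibliography}{APRT22}

\bibitem[AP77]{AP77}
\textsc{C.~A. Akemann} and \textsc{G.~K. Pedersen},
Ideal perturbations of elements in \ca{s},
\emph{Math. Scand.} \textbf{41} (1977), 117--139.

\bibitem[APRT22]{APRT22}
\textsc{R.~Antoine}, \textsc{F.~Perera}, \textsc{L.~Robert}, and \textsc{H.~Thiel},
\ca{s} of stable rank one and their Cuntz semigroups,
\emph{Duke Math. J.} \textbf{171} (2022), 33--99.

\bibitem[BK04]{BK04}
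\textsc{E.~Blanchard} and \textsc{E.~Kirchberg},
Global Glimm halving for $C^*$-bundles,
\emph{J. Operator Theory} \textbf{52} (2004), 385--420.

\bibitem[BP09]{BP09}
\textsc{L.~G. Brown} and \textsc{G.~K. Pedersen},
Limits and \ca{s} of low rank or dimension,
\emph{J. Operator Theory} \textbf{61} (2009), 381--417.

\bibitem[Dix77]{Dix77}
\textsc{J.~Dixmier},
\emph{\ca{s}},
North-Holland, Amsterdam, 1977.

\bibitem[ER06]{ER06}
\textsc{G.~A. Elliott} and \textsc{M.~R{\o}rdam},
Perturbation of Hausdorff moment sequences, and an application to the theory of \ca{s} of real rank zero,
in \emph{Operator Algebras: The Abel Symposium 2004}, Springer, Berlin, 2006, pp.~97--115.

\bibitem[ER23]{ER23}
\textsc{G.~A. Elliott} and \textsc{M.~Rouzbehani},
Weakly purely infinite \ca{s} with topological dimension zero are purely infinite,
\emph{C. R. Math. Acad. Sci. Soc. R. Can.} \textbf{45} (2023), 87--91.

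\bibitem[Gli61]{Gli61}
\textsc{J.~Glimm},
Type I \ca{s},
\emph{Ann. of Math. (2)} \textbf{73} (1961), 572--612.

\bibitem[Mur90]{Mur90}
\textsc{G.~J. Murphy},
\emph{\ca{s} and operator theory},
Academic Press, Boston, 1990.

\bibitem[NTV26]{NTV26}
\textsc{P.~W. Ng}, \textsc{H.~Thiel}, and \textsc{E.~Vilalta},
The Global Glimm Property for \ca{s} of topological dimension zero,
\emph{Bull. Lond. Math. Soc.} \textbf{58} (2026), e70343.
Numbering as in arXiv:2507.16261.

\bibitem[Ped79]{Ped79}
\textsc{G.~K. Pedersen},
\emph{\ca{s} and their automorphism groups},
Academic Press, London, 1979.

\bibitem[PR04]{PR04}
\textsc{F.~Perera} and \textsc{M.~R{\o}rdam},
AF-embeddings into \ca{s} of real rank zero,
\emph{J. Funct. Anal.} \textbf{217} (2004), 142--170.

\bibitem[RT17]{RT17}
\textsc{L.~Robert} and \textsc{A.~Tikuisis},
Nuclear dimension and $\mathcal{Z}$-stability of non-simple \ca{s},
\emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 4631--4670.

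\bibitem[TV23]{TV23}
\textsc{H.~Thiel} and \textsc{E.~Vilalta},
The Global Glimm Property,
\emph{Trans. Amer. Math. Soc.} \textbf{376} (2023), 4713--4744.

\bibitem[TV24]{TV24}
\textsc{H.~Thiel} and \textsc{E.~Vilalta},
Nowhere scattered \ca{s},
\emph{J. Noncommut. Geom.} \textbf{18} (2024), 231--263.

\bibitem[Vil25]{Vil25}
\textsc{E.~Vilalta},
An introduction to the Global Glimm Problem,
preprint (arXiv:2512.13334), 2025.

\end{thebibliography}

\end{document}
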